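\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}

\def\Proof{\noindent{\it Proof -- }}
\def\QED{\qed\medskip}
\def\<{\langle}
\def\>{\rangle}
\def\SG{{\mathfrak S}}
\def\NCSF{{\bf Sym}}
\def\QSym{{\it QSym}}
\def\MF{{\rm MF}}
\def\ot{{\rm ot}}
\def\rt{{\rm rt}}
\def\cd{{\rm cd}}
\def\run{{\rm run}}
\def\wt{{\rm wt}}
\def\aut{{\rm aut}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}

\title[Minimal factorizations and the Farahat-Higman algebra]
{Minimal factorizations and the quasi-symmetric Farahat-Higman algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

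\begin{document}

\begin{abstract}
Novelli and Thibon have shown that the coproduct of the noncommutative
Lagrange series counts the minimal factorizations of the standard long cycle
into two factors by reduced ordered cycle types. We extend this result to any
number of factors, and determine all the permutations for which such a formula
holds. The proof rests on a common generalization of their reconstruction
theorem and of Stanley's bijection between factorizations into transpositions
and parking functions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{noncommutative Lagrange series} is the solution $g=\sum_{n\ge0}g_n$
of the equation
\begin{equation}
g=1+\sum_{n\ge1}S_n\,g^n,
\end{equation}
where the $S_n$ are the complete noncommutative symmetric functions. The
products $g^I=g_{i_1}\cdots g_{i_r}$ form a basis of the Hopf algebra $\NCSF$.
Its dual basis in $\QSym$ is denoted by $(c_I)$.

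For $\alpha\in\SG_N$, let $|\alpha|$ be $N$ minus the number of cycles of
$\alpha$. A factorization $\sigma=\alpha_1\cdots\alpha_k$ is \emph{minimal} if
$|\sigma|=|\alpha_1|+\dots+|\alpha_k|$, and $\MF_k(\sigma)$ is the set of
these $k$-tuples. When the $S_n$ commute, a theorem of Macdonald
\cite{Mcd,GJ2} says that the coproduct of the Lagrange basis counts minimal
factorizations by cycle types. The dual basis is then a realization of the
graded Farahat-Higman algebra (see \cite{Th} for a recent account).

Novelli and Thibon \cite{NT} have found a noncommutative refinement of this
theorem. The \emph{ordered type} $\ot(\alpha)$ is the list of the lengths of
the cycles of $\alpha$, taken by increasing minima. The \emph{reduced ordered
type} $\rt(\alpha)$ is the same list with each part decreased by one and the
zeros discarded. Consider the identity
\begin{equation}\tag{$E_k$}
\Delta^k g^{\rt(\sigma)}
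=\sum_{(\alpha_1,\dots,\alpha_k)\in\MF_k(\sigma)}
 g^{\rt(\alpha_1)}\otimes\dots\otimes g^{\rt(\alpha_k)},
\end{equation}
where $\Delta^k$ is the iterated coproduct with $k$ tensor factors. The main
result of \cite{NT} (Theorem 1.2 and Corollary 1.3 there) is that $(E_2)$
holds for the cycle $\gamma_N=(1\,2\cdots N)$, and hence for the
\emph{canonical permutation} $\sigma_I$, whose cycles are increasing and
occupy consecutive intervals of lengths $i_1+1,\dots,i_r+1$.

This leaves two questions. Ordered types are not invariant under conjugation,
so that one would like to know which permutations satisfy $(E_2)$. Moreover,
the formula cannot be iterated to give $(E_3)$, because it may fail for the
factors of $\gamma_N$.

\medskip
{\footnotesize
For example, $g^{21}\otimes g_1$ and $g^{12}\otimes g_1$ both have coefficient
$3$ in $\Delta g^{22}$, whereas the noncrossing permutation $(156)(234)$ has
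respectively $4$ and $2$ factorizations of these types.
\par}
\medskip

We shall settle both questions. An \emph{arc} of a cycle is a set of letters
which are consecutive in it. A cycle is \emph{unimodal} if its $r$ largest
letters form an arc for every $r$.

\begin{definition}\label{def:adm}
A cycle of length $s$ is \emph{almost unimodal} if, for $4\le r\le s$, the set
of its $r$ largest letters contains an arc of length $r-1$. A permutation is
\emph{admissible} if
\begin{enumerate}
\item[\rm(A)] its cycles are almost unimodal, and
\item[\rm(B)] for any two nontrivial cycles $C,C'$ with $\min C<\min C'$, the
number of letters of $C$ greater than $\min C'$ is at most one, or at most two
if $C'$ is a transposition.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
For any permutation $\sigma$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sigma$ satisfies $(E_2)$;
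\item $\sigma$ satisfies $(E_k)$ for all $k\ge2$;
\item $\sigma$ is admissible.
\end{enumerate}
\end{theorem}

Canonical permutations are admissible. By duality, we can therefore interpret
all products in the quasi-symmetric Farahat-Higman algebra.

\begin{corollary}
Let $\sigma$ be $\sigma_I$, or any other admissible permutation of reduced
ordered type $I$. The coefficient $a^I_{J_1\dots J_k}$ in
\begin{equation}
c_{J_1}\cdots c_{J_k}=\sum_I a^I_{J_1\dots J_k}\,c_I
\end{equation}
is the number of minimal factorizations $\sigma=\alpha_1\cdots\alpha_k$ with
$\rt(\alpha_j)=J_j$ for all $j$.
\end{corollary}

{\footnotesize
For example, the terms $7g^{12}\otimes g^{11}$ and $11g^{21}\otimes g^{11}$ of
$\Delta g_5$, interpreted in \cite{NT} for the cycle $(123456)$, count the
factorizations of $96$ of the $120$ long cycles of $\SG_6$. The exceptions are
the cycles in which $2$ is opposite to $1$, such as $(134256)$, for which one
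finds $8$ and $10$.
\par}
\medskip

One might hope to reach all permutations, or at least the noncrossing ones, by
ordering the cycles in some other way. This is impossible.

\begin{theorem}\label{th:nogo}
Let $N\ge9$. Choose arbitrarily, for each noncrossing permutation
$\alpha\in\SG_N$, a rearrangement $\theta(\alpha)$ of $\rt(\alpha)$. Then
$(E_2)$, with $\theta$ in place of $\rt$, fails for some noncrossing
permutation $\sigma\in\SG_N$.
\end{theorem}

\subsection*{Byproducts}
For a composition $K$ of $N$, let $D(K)$ be the set of the elements of
$[N]=\{1,\dots,N\}$ which are not partial sums of $K$. A tuple
$(K_1,\dots,K_k)$ of compositions of $N$ will be called a \emph{parking tuple}
if the elements of $D(K_1),\dots,D(K_k)$, listed with their repetitions, form
a parking function of length $N-1$.

\begin{theorem}\label{th:bij}
The map
\begin{equation}
(\alpha_1,\dots,\alpha_k)\longmapsto(\ot(\alpha_1),\dots,\ot(\alpha_k))
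\end{equation}
is injective on $\MF_k(\sigma)$ for all $k$ if and only if all the cycles of
$\sigma$ are unimodal. If $\sigma\in\SG_N$ is a unimodal $N$-cycle, it is a
bijection onto the parking $k$-tuples of compositions of $N$.
\end{theorem}

The two extreme cases are known. For $k=2$ and $\sigma=\gamma_N$, this is the
reconstruction theorem of \cite[Sec.~4]{NT}. The ordered type of a
transposition only records its smaller letter, so that for factorizations into
transpositions we find the bijection of Stanley \cite{St} and Biane
\cite{Bi02}. Irving and Rattan \cite{IR} have proved that the latter holds
precisely for the unimodal long cycles.

We also obtain a refinement of the Goulden-Jackson formula \cite{GJ1}, in
which the ordered types are prescribed up to rotation
(Corollary~\ref{cor:GJ}).

\section{The iterated coproducts of $g_n$}

\subsection{Background}

A \emph{parking function} of length $n$ is a word of $n$ positive integers
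having, for each $m\le n$, at least $m$ letters in $[m]$. Its \emph{type} is
the list of the nonzero multiplicities of the letters $1,2,\dots$. The bases
$S^J$ of $\NCSF$ and $M_J$ of $\QSym$ are dual, and $\Delta$ is an algebra
morphism adjoint to the product of $\QSym$. The only property of $g$ that we
need is that $\<M_J,g_n\>$ is the number of nondecreasing parking functions of
length $n$ and type $J$ \cite{NTLag}.

The \emph{runs} of a finite set $D$ of integers are its maximal intervals, and
$\run(D)$ is the list of their lengths from left to right. Write $K^-$ for the
composition obtained from $K$ by subtracting $1$ from each part and discarding
the zeros. Then
\begin{equation}
\run(D(K))=K^-,
\end{equation}
and $K\mapsto D(K)$ is a bijection from the compositions of $N$ to the subsets
of $[N-1]$.

\subsection{Counting parking tuples}

Identify $[N]$ with $\Z/N\Z$.

\begin{lemma}\label{lem:cycle}
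Let $D_1,\dots,D_k$ be subsets of $\Z/N\Z$ whose sizes add up to $N-1$. There
is exactly one $i\in\Z/N\Z$ such that $(D_1+i,\dots,D_k+i)$ is of the form
$(D(K_1),\dots,D(K_k))$ for a parking tuple. In particular, there are
$\frac1N\binom{kN}{N-1}$ parking $k$-tuples of compositions of $N$.
\end{lemma}

\Proof
Let $e_m$ be the number of the sets containing $m$. By the cycle lemma
\cite{Ran}, exactly one of the $N$ rotations of $(e_1,\dots,e_N)$ has its
$m$-th partial sum at least $m$ for all $m<N$. Its last entry is then zero.
\QED

\subsection{The dual Lagrange basis and the parking relations}

Let $\mathcal K$ be the quotient of $\Q[x_1,\dots,x_n]$ by the relations
\begin{equation}\label{eq:rel}
x_i^2=x_ix_{i+1}\quad(1\le i<n),\qquad x_n^2=0.
\end{equation}
This is the case $q=0$ of the $q$-Klyachko algebra of Nadeau and Tewari
\cite{NaTe}. The lexicographic leading terms $x_i^2$ are pairwise coprime, so
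that the monomials $x_D=\prod_{i\in D}x_i$, for $D\subseteq[n]$, form a basis
of $\mathcal K$. Applying \eqref{eq:rel} from left to right reduces any
monomial to some $x_D$ or to zero.

\begin{lemma}\label{lem:cI}
In $\mathcal K$, one has $x_{a_1}\cdots x_{a_n}=x_{[n]}$ if $a_1\cdots a_n$ is
a parking function, and this product is zero otherwise. For any composition
$I$,
\begin{equation}
c_I(x_1,\dots,x_n)=\sum_{D\subseteq[n],\ \run(D)=I}x_D.
\end{equation}
\end{lemma}

\Proof
Say that a monomial \emph{fits} $D$ if all its indices belong to $D$ and if,
for each run $[a+1,a+c]$ of $D$, the indices lying in this run form a parking
function of length $c$ shifted by $a$.

Suppose that $x_i^2u$ fits $D$, with $i$ in the run $[a+1,a+c]$. At least
$i-a+1$ of its indices lie in $[a+1,i]$. Hence $i<a+c\le n$, and $x_ix_{i+1}u$
fits $D$. Conversely, if $x_ix_{i+1}u$ fits $D$, then $i$ and $i+1$ are in the
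same run, and $x_i^2u$ fits $D$. Finally, $x_{D'}$ fits $D$ iff $D'=D$. Thus,
a monomial reduces to $x_D$ iff it fits $D$. Taking $D=[n]$ gives the first
assertion.

The number of monomials of $M_J$ fitting $D$ is $\<M_J,g^{\run(D)}\>$. By
linearity, $F(x_1,\dots,x_n)=\sum_D\<F,g^{\run(D)}\>x_D$ for all $F\in\QSym$,
and it remains to take $F=c_I$.
\QED

\begin{proposition}\label{prop:coprod}
We have
\begin{equation}
\Delta^kg_n=\sum g^{K_1^-}\otimes\dots\otimes g^{K_k^-},
\end{equation}
where the sum runs over the parking $k$-tuples of compositions of $n+1$.
\end{proposition}

\Proof
The coefficient of $g^{J_1}\otimes\dots\otimes g^{J_k}$ in $\Delta^kg_n$ is
that of $c_n$ in $c_{J_1}\cdots c_{J_k}$. By Lemma~\ref{lem:cI}, this is the
coefficient of $x_{[n]}$ in the image of this product in $\mathcal K$. It
counts the tuples $(D_1,\dots,D_k)$ with $\run(D_j)=J_j$ whose elements form a
parking function of length $n$.
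\QED

For $k=2$, this is the expansion over compatible pairs of compositions
obtained in \cite{NT} by a different method.

\section{From minimal factorizations to parking tuples}

\subsection{Background: noncrossing permutations}

Products of permutations are read from right to left, and a cycle is often
identified with its set of letters. Write $\alpha\le\sigma$ when
$|\alpha|+|\alpha^{-1}\sigma|=|\sigma|$. Since $|\cdot|$ is subadditive and
invariant under conjugation, every factor of a minimal factorization of
$\sigma$ is $\le\sigma$. We shall use two classical facts.

\begin{enumerate}
\item[(F1)] One has $\alpha\le\sigma$ iff each cycle $C$ of $\sigma$ is a
union of cycles of $\alpha$, which carry the cyclic order induced by $C$ and
form a noncrossing partition of $C$ \cite{Bi97}.
\item[(F2)] An $N$-cycle has $\frac1N\binom{kN}{N-1}$ minimal factorizations
into $k$ factors. This is the number of multichains
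$\pi_1\le\dots\le\pi_{k-1}$ of noncrossing partitions of $[N]$ \cite{Kr,Ed}.
\end{enumerate}

By (F1), a minimal factorization of $\sigma$ amounts to an independent choice
of a minimal factorization of each of its cycles. The \emph{noncrossing
permutations} of $\SG_N$ are the $\alpha\le\gamma_N$.

\subsection{A coloured noncrossing partition}

Let $\sigma$ be a cycle on a set $L$ of $N$ integers, and let
$(\alpha_1,\dots,\alpha_k)\in\MF_k(\sigma)$. We interleave the factors, as in
\cite[Chap.~4]{Arm}. An element $(x,j)$ of $L\times[k]$ is a \emph{point} of
\emph{letter} $x$ and \emph{colour} $j$. Set
\begin{equation}
\hat\alpha(x,j)=(\alpha_j(x),j),\qquad
\hat\sigma(x,j)=\begin{cases}(x,j+1)&\text{if }j<k,\\
(\sigma(x),1)&\text{if }j=k,\end{cases}
\end{equation}
and $\hat\beta=\hat\alpha^{-1}\hat\sigma$. Then $\hat\sigma$ is a $kN$-cycle.
The permutation $\hat\beta$ increases colours by $1$ modulo $k$, and
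\begin{equation}
\hat\beta^k(x,k)=(\alpha_k^{-1}\cdots\alpha_1^{-1}\sigma(x),k)=(x,k).
\end{equation}
Hence, \emph{each cycle of $\hat\beta$ contains exactly one point of each
colour}. It follows that $|\hat\alpha|+|\hat\beta|=(N-1)+(k-1)N=|\hat\sigma|$.
The cycles of $\hat\alpha$, which we call \emph{blocks}, form therefore a
noncrossing partition of $\hat\sigma$.

Given an arc $W$ of $\hat\sigma$, call a block \emph{open} if it meets both
$W$ and its complement.

\begin{lemma}\label{lem:local}
Let $W$ be a nonempty proper arc of $\hat\sigma$ and $p$ the point just after
(resp.\ just before) $W$. Let $q$ be the last (resp.\ first) point of $W$ which
lies in an open block. If $q$ exists and has the colour of $p$, then $p$ is in
the block of $q$. Otherwise, the block of $p$ does not meet $W$.
\end{lemma}

\Proof
Assume that $p$ comes after $W$. Number the points along $\hat\sigma$, so that
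$W=[1,t]$ and $p=t+1$.

Suppose that the block of $p$ contains some $b\le t$. It is open, so that $q$
exists and $b\le q$. If $q$ were in another block, this one would contain some
$q'>p$, and $b<q<p<q'$ would be a crossing. Thus $q$ is in the block of $p$,
and has the same colour.

Conversely, suppose that $q$ exists and has the colour of $p$. A block meeting
$[q+1,t]$ is contained in $W$ and does not cross the block of $q$, so that it
is contained in $[q+1,t]$. Hence $\hat\beta(x)=\hat\alpha^{-1}(x+1)$ lies in
$[q+1,t]$ whenever $q\le x<t$. The $\hat\beta$-orbit of $q$ must return to
$q$, so that it passes through $t$. It then contains
$\hat\beta(t)=\hat\alpha^{-1}(p)$, which has the colour of $q$. This forces
$\hat\alpha^{-1}(p)=q$.

If $p$ comes before $W$, replace $\hat\sigma$ and $\hat\alpha$ by their
inverses. Then $\hat\beta$ becomes $\hat\alpha\hat\beta^{-1}\hat\alpha^{-1}$,
whose cycles still have one point of each colour, and the same argument
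applies.
\QED

\subsection{Scans and codes}

Lemma~\ref{lem:local} will allow us to rebuild the blocks along a growing arc,
provided that we can tell when a block is complete. The size of a nontrivial
block is not needed until its second point is met. This leaves some freedom in
the order in which the letters are read.

\begin{definition}
A \emph{scan} of $\sigma$ is a sequence of words $w_1,\dots,w_N$, where $w_1$
is a letter $v_1$ and $w_m$ is $w_{m-1}v_m$ or $v_mw_{m-1}$ for a letter
$v_m$, such that $\sigma$ is the cycle $(w_N)$ and each $w_m$ contains the
$m-1$ smallest letters of $\sigma$.

Given a scan, the \emph{code} $\cd(\alpha)$ of a permutation $\alpha$ of $L$
is the following composition of $N$. List the cycles of $\alpha$ in the order
in which they are first met by $v_1,v_2,\dots,v_N$. Leaving the fixed points
in place, sort the other cycles by increasing minima. Then record the lengths.
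\end{definition}

By construction,
\begin{equation}\label{eq:cdrt}
\cd(\alpha)^-=\rt(\alpha).
\end{equation}
A unimodal cycle has a scan with $v_1<\dots<v_N$, for which
$\cd(\alpha)=\ot(\alpha)$. Note also that $w_1,\dots,w_m$ is always a scan of
the cycle $(w_m)$.

\medskip
{\footnotesize
For example, the prefixes of $162345$ form a scan of $(162345)$. The cycles of
$(234)(56)$ are met in the order $(1),(56),(234)$, and its code is $132$. The
code of $(23)(45)$ is $1122$, while its ordered type is $1221$.
\par}
\medskip

A scan defines an order of visit of the points, which we lay out in a row. For
$m=1,\dots,N$, if $m=1$ or $w_m=w_{m-1}v_m$, we add successively
$(v_m,1),\dots,(v_m,k)$ at the right end of the row. Otherwise, we add
successively $(v_m,k),\dots,(v_m,1)$ at its left end. The row is always an arc
of $\hat\sigma$.

\begin{algorithm}\label{algo}
Input: a scan, and compositions $K_1,\dots,K_k$.

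The visited points are partitioned into monochromatic \emph{pieces}. Each
piece is marked trivial or nontrivial, and open or closed. When a point $p$ of
colour $j$ is added to the row, let $q$ be the nearest point of the row lying
in an open piece.
\begin{enumerate}
\item[\rm(1)] If there is no such $q$, or if its colour is not $j$, create the
piece $\{p\}$. Say that it is the $i$-th piece of colour $j$ to be created.
Mark it trivial and closed if the $i$-th part of $K_j$ is $1$, and nontrivial
and open otherwise.
\item[\rm(2)] If $q$ has colour $j$, add $p$ to its piece $P$. Let $r$ be the
rank of $P$ among the nontrivial pieces of colour $j$, sorted by their
smallest letters. Close $P$ if its size is equal to the $r$-th of those parts
of $K_j$ which are greater than $1$.
\end{enumerate}
\end{algorithm}

For $k=2$ and $\sigma=\gamma_N$, this plays the role of the algorithm on
binary trees of \cite{NT}. Keeping one list of sizes for each colour is also
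the principle of the coding of multitype forests in \cite{CL}.

\medskip
{\footnotesize
For example, take $\gamma_5$ scanned from left to right, and
$(K_1,K_2,K_3)=(221,1211,2111)$. Writing $x_j$ for $(x,j)$, the nontrivial
pieces are created at $1_1,1_3,2_1,2_2$, and closed respectively at
$5_1,4_3,4_1,3_2$. We obtain $\gamma_5=(15)(24)\cdot(23)\cdot(14)$.
\par}
\medskip

\begin{lemma}\label{lem:correct}
Let $(\alpha_1,\dots,\alpha_k)\in\MF_k(\sigma)$ and $K_j=\cd(\alpha_j)$. Then
all the parts requested by Algorithm~\ref{algo} exist. After each step, the
pieces are the nonempty intersections of the blocks with the row, and a piece
is marked trivial (resp.\ open) iff its block is a singleton (resp.\ open).
\end{lemma}

\Proof
By induction on the number of steps. Lemma~\ref{lem:local} shows that the new
point $p=(v_m,j)$ is put in the correct piece, and the status of the other
blocks does not change. In case (1), the marks are correct by definition of
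the code.

In case (2), the visited points of colour $j$ are those whose letters occur in
$w_m$, and $P$ has at least two of them. One of these has its letter among the
$m-1$ smallest letters of $\sigma$. Hence the smallest letter $x$ of the block
of $p$ occurs in $w_m$, and so do all the letters smaller than $x$. The
nontrivial cycles of $\alpha_j$ with minimum less than $x$ correspond
therefore exactly to the nontrivial pieces of colour $j$ preceding $P$. So the
part of $K_j$ read by the algorithm is the size of the block of $p$.
\QED

\begin{proposition}\label{prop:bij}
For any scan of an $N$-cycle $\sigma$, the map
$(\alpha_1,\dots,\alpha_k)\mapsto(\cd(\alpha_1),\dots,\cd(\alpha_k))$ is a
bijection from $\MF_k(\sigma)$ onto the parking $k$-tuples of compositions of
$N$.
\end{proposition}

\Proof
The blocks determine the $\alpha_j$ by (F1), so that the map is injective by
Lemma~\ref{lem:correct}. By (F2) and Lemma~\ref{lem:cycle}, both sets have the
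same cardinality. It is thus enough to show that the codes $K_j$ of a minimal
factorization form a parking tuple. We may assume that the proposition holds
for shorter cycles, the case $N=1$ being clear.

Let $d(m)=\sum_j|D(K_j)\cap[m]|$. Minimality gives $d(N-1)=N-1$. Suppose that
$d(m)<m$ for some $m<N$, and take the smallest such $m$. Then
$d(m-1)=d(m)=m-1$, so that $m$ is a partial sum of every $K_j$, and the
prefixes $K'_j$ of sum $m$ form a parking tuple. By induction, they are the
codes of a minimal factorization of $(w_m)$. Lemma~\ref{lem:correct} shows
that on the input $w_1,\dots,w_m$ and $K'_1,\dots,K'_k$, the algorithm runs
for $km$ steps and ends with no open piece.

Since $K'_j$ is a prefix of $K_j$, these are also the first $km$ steps of the
algorithm on the full input. By Lemma~\ref{lem:correct} again, the set of
letters of $w_m$ is stable under every $\alpha_j$, hence under $\sigma$. This
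is absurd, as $m<N$.
\QED

\subsection{Proof of Theorem \ref{th:bij}}

The last assertion is Proposition~\ref{prop:bij} for the increasing scan.

Suppose that all the cycles of $\sigma$ are unimodal. Visit all the letters in
increasing order, keeping a separate row for each cycle of $\sigma$. By
Lemma~\ref{lem:local}, the open blocks of its row tell us whether a new point
continues a block, and which one. If it starts a block of colour $j$, its
letter is the minimum of a cycle of $\alpha_j$, whose length is the first
unused part of $\ot(\alpha_j)$. We know therefore at each step which blocks
are open, and the factorization is determined.

If some cycle is not unimodal, it contains four letters in the cyclic order
$a,c,b,d$, with $a<b<\min(c,d)$. By (F1), $\rho=(a\,c\,b\,d)\le\sigma$, and
\begin{equation}
\sigma=(a\,d)\cdot(a\,c)\cdot(b\,c)\cdot\rho^{-1}\sigma
      =(a\,b)\cdot(a\,c)\cdot(b\,d)\cdot\rho^{-1}\sigma
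\end{equation}
are two elements of $\MF_4(\sigma)$ with the same ordered types.
\QED

\section{The coproduct formula for admissible permutations}\label{sec:suff}

We prove here that (iii) implies (ii) in Theorem~\ref{th:main}. Fixed points
play no role in $(E_k)$, and only the relative order of the letters matters.

\subsection{Almost unimodal cycles}

Taking complements, a cycle on $[N]$ is almost unimodal iff it satisfies, for
$1\le m\le N-4$, the condition
\begin{equation}\tag{$A_m$}
[m]\text{ is contained in an arc of length }m+1.
\end{equation}

\begin{lemma}\label{lem:scan}
After a suitable permutation of its four largest letters (of all its letters
if $N\le4$), an almost unimodal cycle on $[N]$ has a scan.
\end{lemma}

\Proof
If $N\le4$, we can turn the cycle into $\gamma_N$. Let $N\ge5$. For
$1\le m\le N-4$, exactly one of the maximal arcs contained in $[m+1,N]$ has
more than one letter. Call it $L_m$. Then $|L_m|\ge N-m-1$ and
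$L_{m+1}\subseteq L_m$. The complements of the $L_m$ form a chain of arcs,
which we refine into a chain of arcs $W_1\subset\dots\subset W_N$ with
$|W_i|=i$. Write $W_i=\{v_1,\dots,v_i\}$, so that each $v_i$ is added at one
end of the previous arc. We have $[m]\subseteq W_{m+1}$ for $m\le N-4$.

Now rename the four largest letters so that they occur in increasing order in
$v_1,\dots,v_N$. Since $[N-4]\subset W_{N-3}$, we get $W_i=[i]$ for
$i\ge N-3$, and the $W_i$ define a scan.
\QED

Such a renaming changes no reduced ordered type. Indeed, the cycles whose
minimum is at most $N-4$ keep their minima. The other nontrivial cycles lie
within four letters, so that there is at most one of them, unless they are two
transpositions. Hence, $(E_k)$ for an almost unimodal cycle follows from
Propositions~\ref{prop:coprod} and~\ref{prop:bij} and
Equation~\eqref{eq:cdrt}.

\begin{note}{\rm
To count these cycles, place $1$ on a circle with $N\ge5$ places, and then
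$2,\dots,N-4$ in turn. The free places must form either one arc, or one arc
and an isolated place. The transition matrix between these two states is
$\left(\begin{smallmatrix}2&2\\1&2\end{smallmatrix}\right)$, and the last four
letters are arbitrary. For $N=5,6,7,8,\dots$ we get
$u_N=24,96,336,1152,\dots$, with $u_N=4u_{N-1}-2u_{N-2}$.
}\end{note}

\subsection{Products of cycles}

Let $\sigma$ be admissible, with nontrivial cycles $C_1,\dots,C_h$ listed by
increasing minima, and let $\alpha\le\sigma$. Suppose that $B\subseteq C_a$
and $B'\subseteq C_b$ are nontrivial cycles of $\alpha$, with $a<b$ and
$\min B'<\min B$. All the letters of $B$ are then greater than $\min C_b$.
By (B), both $B$ and $B'$ are transpositions.

List the nontrivial cycles of $\alpha$ first according to the $C_a$ containing
them, and then by minima. Sorting this list by minima only requires exchanges
of adjacent cycles of length two. Hence $\rt(\alpha)$ is the concatenation of
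the reduced ordered types of the restrictions of $\alpha$ to $C_1,\dots,C_h$.
Both sides of $(E_k)$ for $\sigma$ are thus the products of the corresponding
sides for $C_1,\dots,C_h$, and (ii) follows.
\QED

\section{Necessity of the conditions}\label{sec:nec}

Throughout this section, $\sigma$ satisfies $(E_2)$. Its nontrivial cycles,
listed by increasing minima, are $C_1,\dots,C_h$, of lengths $s_1,\dots,s_h$,
and $I=\rt(\sigma)$. Violations of (A) and (B) at different places could a
priori compensate one another, so that we begin by separating their
contributions.

\subsection{A change of variables}

Let $y_i,z_i$ ($i\ge2$) be commuting variables. The weight $\wt(\alpha,\beta)$
of a factorization is the product of a $y_i$ for each $i$-cycle of $\alpha$
and a $z_i$ for each $i$-cycle of $\beta$, over all $i\ge2$. Let $H_s$ be the
total weight of $\MF_2(\gamma_s)$, and $X_{s-1}$ the total weight of its
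elements in which $\alpha$ fixes a given letter. Then $X_0=1$, and for
$s\ge2$,
\begin{equation}
H_s=y_s+z_s+\cdots,\qquad X_{s-1}=z_s+\cdots,
\end{equation}
where the dots only involve variables of index less than $s$. Hence
$H_2,H_3,\dots$ and $X_1,X_2,\dots$ are algebraically independent, and
\begin{equation}\label{eq:tri}
\Z[y_i,z_i:2\le i<s]=\Z[H_i,X_{i-1}:2\le i<s].
\end{equation}

Let $B$ be a set of at least two letters of a cycle $C$. For $x\in B$, let
$e(x)$ be the number of letters of $C$ strictly between $x$ and the next
element of $B$, and set $X_B=\prod_{x\in B}X_{e(x)}$. As a monomial in
$X_1,X_2,\dots$, it has degree $0$ iff $B=C$, and degree $1$ iff $B$ is a
proper arc.

\begin{lemma}\label{lem:block}
The total weight of the $(\alpha,\beta)\in\MF_2(C)$ such that $B$ is a cycle
of $\alpha$ is $y_{p}X_B$, where $p$ is the size of $B$.
\end{lemma}

\Proof
Let $\rho$ be the cycle induced by $C$ on $B$. Then $\rho^{-1}C$ has one cycle
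for each $x\in B$, made of $x$ and the $e(x)$ letters following it. By (F1),
the relevant $\alpha$ are the $\rho\alpha'$, where $\alpha'\le\rho^{-1}C$
fixes $B$ pointwise. Moreover, $\alpha'\beta=\rho^{-1}C$.
\QED

\subsection{Separating the cycles}

Let $p\ne q$ be integers greater than $1$. Denote by $\phi_{p,q}(\alpha)$ the
number of pairs $(B,B')$ of cycles of $\alpha$, of respective lengths $p$ and
$q$, such that $\min B<\min B'$. For a permutation $\tau$, define the
polynomial
\begin{equation}
\Phi_{p,q}(\tau)=\frac1{y_py_q}\sum_{(\alpha,\beta)\in\MF_2(\tau)}
\phi_{p,q}(\alpha)\,\wt(\alpha,\beta).
\end{equation}
For $a<b$, set
\begin{equation}
P^{ab}_{p,q}=\sum X_BX_{B'},
\end{equation}
where the sum runs over the $p$-subsets $B$ of $C_a$ and the $q$-subsets $B'$
of $C_b$ such that $\min B'<\min B$.

\begin{lemma}\label{lem:sep}
For all such $p,q$, and all $s\ge t\ge2$,
\begin{align}
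\sum_{a:\ s_a=s}\bigl(\Phi_{p,q}(C_a)-\Phi_{p,q}(\gamma_s)\bigr)&=0,
\label{eq:sep1}\\
\sum_{a<b:\ \{s_a,s_b\}=\{s,t\}}\bigl(P^{ab}_{p,q}-P^{ab}_{q,p}\bigr)&=0.
\label{eq:sep2}
\end{align}
\end{lemma}

\Proof
Let $T_p(s)$ be the sum of the $X_B$ over all the $p$-subsets of an $s$-cycle.
Classify the pairs counted by $\phi_{p,q}$ according to the cycles of $\sigma$
containing them. Lemma~\ref{lem:block} gives
\begin{equation}
\frac{\Phi_{p,q}(\sigma)}{H_{s_1}\cdots H_{s_h}}
=\sum_a\frac{\Phi_{p,q}(C_a)}{H_{s_a}}
+\sum_{a<b}\frac{T_p(s_a)T_q(s_b)-P^{ab}_{p,q}+P^{ab}_{q,p}}{H_{s_a}H_{s_b}}.
\end{equation}
The same formula holds for $\sigma_I$, with $\gamma_{s_a}$ in place of $C_a$
and without the terms $P^{ab}$. Now $\phi_{p,q}(\alpha)\wt(\alpha,\beta)$
only depends on $\rt(\alpha)$ and $\rt(\beta)$, and both $\sigma$ and
$\sigma_I$ satisfy $(E_2)$. Hence $\Phi_{p,q}(\sigma)=\Phi_{p,q}(\sigma_I)$.
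If $Q_s$ and $R_{s,t}$ denote the left-hand sides of \eqref{eq:sep1} and
\eqref{eq:sep2}, we obtain by subtraction
\begin{equation}
\sum_s\frac{Q_s}{H_s}=\sum_{s\ge t}\frac{R_{s,t}}{H_sH_t}.
\end{equation}

Regard both sides as Laurent polynomials in the $H_i$ with coefficients in
$\Z[X_1,X_2,\dots]$. The $R_{s,t}$ belong to this ring of coefficients. In a
factorization contributing to $Q_s$, the factor $\alpha$ has at least two
nontrivial cycles, so that neither factor is an $s$-cycle. By \eqref{eq:tri},
$Q_s$ is a polynomial not involving $H_s$. Each monomial of $Q_s/H_s$ has thus
denominator exactly $H_s$. No two of the above fractions have a monomial in
common, and they all vanish.
\QED

\subsection{The relative positions of the cycles}

\begin{proposition}\label{prop:B}
The permutation $\sigma$ satisfies {\rm(B)}.
\end{proposition}

\Proof
For $a<b$, let $u_{ab}$ be the number of letters of $C_a$ greater than
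$\min C_b$, so that $u_{ab}<s_a$. The polynomial $P^{ab}_{p,q}$ has
nonnegative coefficients in the $X_i$, and it is nonzero iff $p\le u_{ab}$ and
$q\le s_b$. Fix $s\ge t$, and consider the pairs $a<b$ occurring in
\eqref{eq:sep2}. If $s=2$, then $u_{ab}\le1$. Assume that $s\ge3$.

Take $(p,q)=(2,s)$. All the $P^{ab}_{s,2}$ vanish, hence so do all the
$P^{ab}_{2,s}$. Thus $u_{ab}\le1$ whenever $s_b=s$, and these pairs contribute
nothing to \eqref{eq:sep2}, whatever $p$ and $q$. There remain the pairs with
$s_a=s>t=s_b$.

If $t=2$, take $(p,q)=(3,2)$. All the $P^{ab}_{2,3}$ vanish, hence so do all
the $P^{ab}_{3,2}$, and $u_{ab}\le2$.

If $t\ge3$, we have $\sum P^{ab}_{2,t}=\sum P^{ab}_{t,2}$. Suppose that some
$u_{ab}\ge2$, so that both sides are nonzero. On the left, $B$ has two letters
and $B'=C_b$, so that all monomials have degree at most $2$. On the right, $B$
and $B'$ are proper subsets, so that all monomials have degree at least $2$.
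All of them have therefore degree $2$. Take a term $X_BX_{B'}$ of some
$P^{ab}_{t,2}$. Then $B$ is an arc of $C_a$ whose letters are greater than
$\min C_b$. Two adjacent letters of $B$, together with $C_b$, give a monomial
of degree $1$ in $P^{ab}_{2,t}$, which is a contradiction.
\QED

\subsection{The shapes of the cycles}

To exploit \eqref{eq:sep1}, we need a statistic which can only deviate in one
direction. Let $C$ be a cycle on $[s]$, let $2\le m\le s-4$, and set
$r=s-m+1\ge5$. Define
\begin{equation}
\psi_m(C)=\sum_{\substack{(\alpha,\beta)\in\MF_2(C)\\ \rt(\alpha)=(1,r-3)}}
\ell(\rt(\beta)),
\end{equation}
where $\ell$ denotes the number of parts of a composition.

\begin{lemma}\label{lem:psi}
If $C$ satisfies $(A_1),\dots,(A_{m-1})$, then
$\psi_m(C)\ge\psi_m(\gamma_s)$, and equality implies $(A_m)$.
\end{lemma}

\Proof
Regard $U=[m,s]$ as the set of vertices of an $r$-gon, with the cyclic order
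$\rho$ induced by $C$. Call a side \emph{marked} if $C$ has some letter less
than $m$ between its endpoints, and let $\mu$ be the number of marked sides.
By $(A_{m-1})$, there is an $a\in U$ such that $[m-1]\cup\{a\}$ is an arc. All
the marked sides are incident to $a$.

Let $C'$ be obtained from $C$ by renaming the vertices $m,m+1,\dots,s$ in
cyclic order, starting from $a$. It still satisfies $(A_i)$ for $i<m$, and
$[i]$ is an arc of $C'$ for $i\ge m$. So $C'$ is almost unimodal, and
$\psi_m(C')=\psi_m(\gamma_s)$ by Section~\ref{sec:suff}.

The renaming matches the factorizations of $C$ with those of $C'$, and
preserves unordered cycle types. Consider those in which $\alpha$ has exactly
two nontrivial cycles, of lengths $2$ and $r-2$. If $\alpha$ moves a letter
less than $m$, the renaming does not change $\rt(\alpha)$. Otherwise, $\alpha$
moves exactly the letters of $U$. By (F1), it is then specified by its
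transposition, which is an arbitrary side $f$ of the polygon. It contributes
to $\psi_m(C)$ iff $m\in f$, and its image contributes to $\psi_m(C')$ iff
$a\in f$.

As in Lemma~\ref{lem:block}, the cycles of $\rho^{-1}C$ correspond to the
sides, and the nontrivial ones to the marked sides. In
$\beta=(\alpha^{-1}\rho)(\rho^{-1}C)$, the transposition $\alpha^{-1}\rho$
merges the cycles of the two sides adjacent to $f$. Hence
\begin{equation}
\ell(\rt(\beta))=1+\mu-\#\{\text{marked sides adjacent to }f\}.
\end{equation}
For a vertex $x$, let $f_1,f_2,f_3,f_4$ be the four consecutive sides such
that $x$ is common to $f_2$ and $f_3$, and let $\nu(x)$ be the number of them
which are marked. The sides $f=f_2$ and $f=f_3$ contribute together
$2+2\mu-\nu(x)$. Since $\nu(a)=\mu$,
\begin{equation}
\psi_m(C)-\psi_m(\gamma_s)=\mu-\nu(m)\ge0.
\end{equation}

In case of equality, the marked sides are among the four sides attached to
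$x=m$. As they have a common vertex and $r\ge5$, they all lie on one of the
paths $f_1f_2f_3$ or $f_2f_3f_4$. The letters of $C$ interior to this path are
$1,\dots,m$ and one other vertex, and they form an arc. This is $(A_m)$.
\QED

{\footnotesize
For example, $\psi_2(\gamma_6)=7\times2+5=19$, while for $C=(134256)$ one has
$\mu=1$, $\nu(2)=0$ and $\psi_2(C)=8\times2+4=20$.
\par}

\subsection{Conclusion of the proof of Theorem \ref{th:main}}

Fix $s\ge5$, and rename increasingly by $1,\dots,s$ the letters of each cycle
$C_a$ of length $s$. Let $2\le m\le s-4$ and $r=s-m+1$. In \eqref{eq:sep1},
written in the variables $y_i,z_i$, take $(p,q)=(2,r-2)$, set all the $y_i$ to
$0$ and all the $z_i$ to $z$, and differentiate at $z=1$. We get
\begin{equation}
\sum_{a:\ s_a=s}\bigl(\psi_m(C_a)-\psi_m(\gamma_s)\bigr)=0.
\end{equation}
Condition $(A_1)$ always holds. By Lemma~\ref{lem:psi} and induction on $m$,
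all these cycles satisfy $(A_m)$ for all $m\le s-4$, so that $\sigma$
satisfies (A). Together with Proposition~\ref{prop:B}, this shows that (i)
implies (iii). We have seen in Section~\ref{sec:suff} that (iii) implies (ii),
and (ii) contains (i).
\QED

\section{Other orderings of the cycles}

\subsection{Proof of Theorem \ref{th:nogo}}

Suppose that $(E_2)$ holds with $\theta$ for all noncrossing permutations. For
a set $B$, write $(B)$ for the increasing cycle on $B$. Let $T_1=\{1,2,3\}$,
$T_2=\{4,5,6\}$ and $T_3=\{7,8,9\}$. If $e$ is a $2$-subset of $T_i$ and $T$ a
$3$-subset of $[9]\setminus T_i$, then $(T)(e)$ is noncrossing. Set
$\epsilon(T,e)=1$ if its image by $\theta$ is $21$, and $\epsilon(T,e)=-1$ if
it is $12$.

Let $Q$ be a $4$-subset of $[9]\setminus T_i$, and $\sigma=(Q)(e)$. Then
$\theta(\sigma)$ is $31$ or $13$. The coefficients of $g^{21}\otimes g_1$ and
$g^{12}\otimes g_1$ are $4$ and $0$ in $\Delta g^{31}$, and $0$ and $4$ in
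$\Delta g^{13}$. Hence $\epsilon(T,e)$ takes the same value on the four
$3$-subsets of $Q$. Any two $3$-subsets of $[9]\setminus T_i$ are connected by
changing one element at a time, so that $\epsilon(T,e)=\epsilon(e)$ does not
depend on $T$.

Let $\eta_i$ be the sum of the three $\epsilon(e)$ for $e\subset T_i$. The
coefficients of $g^{21}\otimes g_1$ and $g^{12}\otimes g_1$ in $\Delta g^{22}$
being equal, the case $\sigma=(T_i)(T_j)$ gives $\eta_i+\eta_j=0$ for all
$i\ne j$. Thus $\eta_1=0$, which is impossible since $\eta_1$ is odd.
\QED

\subsection{A substitute valid for all permutations}

There is a formula for all $\sigma$ if one no longer attaches a single $g^I$
to each permutation. Consider the graded algebra of $\Q\SG_N$, in which the
product of $\alpha$ and $\beta$ is set to zero unless
$|\alpha\beta|=|\alpha|+|\beta|$. The Jucys-Murphy elements
$\xi_i=\sum_{j>i}(i\,j)$ commute, so that we can define $g_\sigma\in\NCSF$ by
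\begin{equation}
F(\xi_1,\dots,\xi_{N-1})=\sum_{\sigma\in\SG_N}\<F,g_\sigma\>\,\sigma
\qquad(F\in\QSym).
\end{equation}
Evaluation being multiplicative, we have for every $\sigma$
\begin{equation}
\Delta^kg_\sigma=\sum_{(\alpha_1,\dots,\alpha_k)\in\MF_k(\sigma)}
g_{\alpha_1}\otimes\dots\otimes g_{\alpha_k}.
\end{equation}
By Stanley's bijection applied to each cycle, the coefficient of $\sigma_I$ in
a monomial in the $\xi_i$ is $1$ if this monomial fits $D(\ot(\sigma_I))$, and
$0$ otherwise. As in Lemma~\ref{lem:cI}, this gives $g_{\sigma_I}=g^I$. For
symmetric $F$, this evaluation is due to Murray \cite{Mu} (see also
\cite{MN,Th}).

\section{Application to the Goulden-Jackson formula}

Write $K'\sim K$ if the composition $K'$ is a cyclic rotation of $K$, and let
$\aut(K)$ be the number of the $\ell(K)$ rotations which fix $K$.

\begin{corollary}\label{cor:GJ}
Let $K_1,\dots,K_k$ be compositions of $N$ with $\sum_j(N-\ell(K_j))=N-1$. The
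number of minimal factorizations of a unimodal $N$-cycle of $\SG_N$ such that
$\ot(\alpha_j)\sim K_j$ for all $j$ is
\begin{equation}\label{eq:neck}
\frac{N^{k-1}}{\aut(K_1)\cdots\aut(K_k)}.
\end{equation}
If $J_1,\dots,J_k$ are nonempty compositions of total weight $n$, then
\begin{equation}\label{eq:neck2}
\sum_{J'_1\sim J_1,\dots,J'_k\sim J_k}a^{(n)}_{J'_1\dots J'_k}
=(n+1)^{k-1}\prod_{j=1}^k\frac1{\aut(J_j)}\binom{n-|J_j|}{\ell(J_j)-1}.
\end{equation}
\end{corollary}

\Proof
The set $D(K)$ has $N/\aut(K)$ distinct translates in $\Z/N\Z$, and those
which avoid $N$ are the $D(K')$ with $K'\sim K$. Theorem~\ref{th:bij} and
Lemma~\ref{lem:cycle} give \eqref{eq:neck}.

Now let $N=n+1$. A subset of $\Z/N\Z$ whose maximal arcs have lengths $J$ in
cyclic order is obtained by choosing the beginning of the first arc, and
$\ell(J)$ positive gaps of sum $N-|J|$. Each subset arises $\aut(J)$ times, so
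that there are $\frac N{\aut(J)}\binom{n-|J|}{\ell(J)-1}$ of them.
Proposition~\ref{prop:coprod} and Lemma~\ref{lem:cycle} give \eqref{eq:neck2}.
\QED

If $\lambda$ is a partition with $m_i$ parts equal to $i$, the sum of
$1/\aut(K)$ over the rotation classes of its rearrangements is
$(\ell(\lambda)-1)!/\prod_im_i!$. Summing \eqref{eq:neck} over these classes,
we recover the formula of Goulden and Jackson \cite{GJ1} for the minimal
factorizations of a long cycle with prescribed cycle types.

\medskip
{\footnotesize
For example, with $J_1=21$ and $J_2=11$, Equation~\eqref{eq:neck2} reads
$11+7=6\cdot\binom21\cdot\frac12\binom31$.
\par}

\end{document}
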